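\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\mathcal P^K_\phi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dH}{\,\mathrm d\mathcal H^{d-1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Short proofs of existence and of the sharp interface limit for the anisotropic Cahn--Hilliard equation with disparate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

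\begin{document}
\maketitle

\begin{abstract}
Elbar and Poiatti constructed weak solutions of an anisotropic, spatially inhomogeneous Cahn--Hilliard equation whose mobility vanishes in one phase. They also showed that, if the energies converge, these solutions tend to a $BV$ solution of a weighted anisotropic Hele-Shaw flow. We give short self-contained proofs of both theorems. For existence we smooth the energy with the Poisson kernel, which turns the equation into an ordinary differential equation in a Banach space. For the sharp interface limit we differentiate the Modica--Mortola lower bound with respect to the integrand. The proofs use neither optimal transport, nor equipartition of energy, nor a Reshetnyak continuity theorem, nor a tilt excess.
\end{abstract}

\tableofcontents

\section{Introduction}

The Cahn--Hilliard equation \cite{CH} describes two phases separated by a layer of small width $\eps$. If diffusion is switched off in one of them, the other is expected to move, as $\eps\to0$, like a fluid with surface tension in a Hele-Shaw cell. We consider the version in which the surface tension depends on both position and direction. On the torus $\Omega=\R^d/\Z^d$, $d=2,3$, it reads
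\begin{equation}\label{CH}
\partial_tu+\Div j=0,\qquad j=-u\nabla\mu,\qquad
\mu=\mu[u]:=-\eps\Div A_p(x,\nabla u)+\frac1\eps F_u(x,u).
\end{equation}
Here $A$ is convex and $2$-homogeneous in $p$, and $F(x,u)=K(x)W(u)$ with $W(u)=u^2(1-u)^2$. The energy and the entropy,
\[
E_\eps(u)=\int_\Omega e_\eps(u)\dd x,\quad e_\eps(u)=\eps A(x,\nabla u)+\frac1\eps F(x,u),
\qquad \Phi(u)=\int_\Omega u\log u\dd x,
\]
formally evolve according to
\begin{equation}\label{formal}
\frac{\mathrm d}{\mathrm dt}E_\eps(u)=-\int_\Omega\frac{|j|^2}{u}\dd x,\qquad
\frac{\mathrm d}{\mathrm dt}\Phi(u)=\int_\Omega\mu\,\Delta u\dd x .
\end{equation}

Elbar and Poiatti \cite{EP} proved that \eqref{CH} has weak solutions and identified their limit under an energy convergence assumption. Our purpose is to prove these two results by simpler means. Each proof rests on one observation.

For existence, we replace $E_\eps(u)$ by $E_\eps(\omega_\delta*u)$, where $\omega_\delta$ is a smoothing kernel. The new equation is solved by the Picard--Lindel\"of theorem, its solutions are nonnegative by construction, and it keeps exact analogues of both identities \eqref{formal}. The only error is a commutator between $\omega_\delta$ and a test field. For the Poisson kernel, whose symbol is $e^{-\delta|k|}$, this commutator is estimated by the triangle inequality.

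For the sharp interface limit, the difficulty is to show that the first variation of $E_\eps$ converges to that of the perimeter. The Modica--Mortola lower bound holds for every convex integrand, and in particular for the integrands obtained by deforming ours along a vector field for a time $s$. Energy convergence says that the bound is an equality at $s=0$. The two sides therefore touch at $s=0$, and so their derivatives agree there. These derivatives are the two first variations.

\subsection{Literature review}

\subsubsection{Existence of weak solutions}

The use of energy and entropy for degenerate Cahn--Hilliard equations goes back to Elliott and Garcke \cite{EG}, who combined a Galerkin scheme with a regularized mobility. The anisotropic $H^2$ estimate, which we reprove in Lemma~\ref{lem:H2}, is due to Garcke, Knopf and Signori \cite{GKS}. The constructions in \cite{LMS,KL,EP} use minimizing movements in a transport metric. In \cite{EP} this is followed by the flow interchange lemma and a metric version of the Aubin--Lions lemma.

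Smoothing the density inside the energy is the idea of the blob method for diffusion \cite{LMG,CCP}, and solving the smoothed equation along characteristics is classical \cite{Do}. The closest work for fourth-order equations is that of Elbar and Fern\'andez-Jim\'enez \cite{EFJ}. They approximate an isotropic equation using four parameters, an artificial viscosity and, following Amassad and Zhou, a kernel whose Fourier transform is bounded from below. The Poisson kernel lets us work with one parameter and no viscosity.

\subsubsection{Sharp interface limit}

The isotropic case of the limit, and the weak formulation used here, are due to Kroemer and Laux \cite{KL}. Convergence of first variations under energy convergence was proved by Luckhaus and Modica \cite{LM}, and extended to anisotropic energies in \cite{CNP,GK}. The two proofs in \cite{EP} both begin with equipartition of energy. One continues with a space-time anisotropic Reshetnyak theorem modelled on \cite{CNP}, and the other with the tilt excess of \cite{LSU}.

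We keep only the compactness argument and the lower bound of Modica and Mortola \cite{MM}; see \cite{Bo} for general integrands. Obtaining convergence of derivatives from an inequality that is sharp at one parameter value is an old device, familiar from Griffiths' lemma in statistical mechanics \cite{Gr}. We have not seen it used for the Luckhaus--Modica theorem.

\subsection*{Contents of the paper}

Section~\ref{sec:prelim} fixes the setting, proves a compactness lemma that serves for both theorems, and states the results. Section~\ref{sec:ex} proves existence and Section~\ref{sec:sharp} the sharp interface limit. Appendix~\ref{app} is needed only to show that a smooth limit is a classical solution when the fluid encloses a cavity, a case that the argument of \cite{EP} does not cover. No result of \cite{EP} is used.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Notation and general assumptions}

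We write $(D\xi)_{ik}=\partial_k\xi_i$, $(a\otimes b)_{ik}=a_ib_k$ and $(\Div M)_i=\sum_k\partial_kM_{ik}$. The norm of $L^2(\Omega)$ is $\|\cdot\|$. Where $u=0$, the quotient $|j|^2/u$ is $0$ if $j=0$ and $+\infty$ otherwise. A time $T>0$ is fixed, and subsequences are not relabelled. The assumptions are those of \cite{EP}.

\begin{enumerate}[label=(\textbf{A\arabic*})]
\item The function $A\in C^1(\Omega\times\R^d)\cap C^2(\Omega\times(\R^d\setminus\{0\}))$ is positive for $p\neq0$ and positively $2$-homogeneous in $p$. There is $C_0>0$ such that
\begin{equation}\label{mono}
\big(A_p(x,p)-A_p(x,q)\big)\cdot(p-q)\ge C_0|p-q|^2 .
\end{equation}
\item $F(x,u)=K(x)W(u)$, where $K\in C^1(\Omega)$ is positive and $W(u)=u^2(1-u)^2$.
\end{enumerate}

Homogeneity and compactness of $\Omega$ give $C^{-1}|p|^2\le A\le C|p|^2$, $|A_x|\le C|p|^2$, $|A_p|\le C|p|$, and
\begin{equation}\label{lip}
|A_p(x,p)-A_p(y,q)|\le C\big(|p-q|+|p|\dist(x,y)\big).
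\end{equation}
Inequality \eqref{mono} is part of (A1) in \cite{EP}. It does not follow from strict convexity, as the square of the $\ell^4$ norm shows. We need it only in Lemma~\ref{lem:H2}; elsewhere convexity suffices.

\subsection{Anisotropic perimeter and first variations}

Set $\phi^\circ=\sqrt A$ and $g=\sqrt K\phi^\circ$, and let $\psi(s)=2\int_0^s\sqrt{W(r)}\dd r$ and $c_0=\psi(1)$. Let $S$ be a set of finite perimeter with inner normal $\nu$, so that $D\chi_S=\nu\,\mathcal H^{d-1}|_{\partial^*S}$ (see \cite{AFP}). For $\xi\in C^1(\Omega;\R^d)$ define
\begin{align*}
\Per(S)&=\int_{\partial^*S}g(x,\nu)\dH,\\
\delta\Per(S;\xi)&=\int_{\partial^*S}\Big[\big(g(x,\nu)I-\nu\otimes g_p(x,\nu)\big):D\xi+g_x(x,\nu)\cdot\xi\Big]\dH .
\end{align*}
In terms of $\nu_\phi=\nu/\phi^\circ(x,\nu)$ and $n_\phi=\phi^\circ_p(x,\nu)$, the last integrand is the one written in \cite{EP}, namely
\[
\tr\Big[(I-n_\phi\otimes\nu_\phi)D\xi+\Big(\phi^\circ_x(x,\nu_\phi)+\frac{\nabla K}{2K}\Big)\otimes\xi\Big]\sqrt K\,\phi^\circ(x,\nu).
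\]

If $\partial S$ is $C^2$, we extend $\nu$ as the gradient of the signed distance and put $H_\phi=-\Div n_\phi$. This is the $\phi$-mean curvature of \cite{CNP,EP}. Indeed, their $\Div_\phi n_\phi$ differs from $\Div n_\phi$ by $\phi^\circ_x(x,\nu_\phi)\cdot n_\phi-\nu_\phi\cdot(Dn_\phi\,n_\phi)$, which vanishes, as one sees by differentiating $\nu\cdot n_\phi=\phi^\circ(x,\nu)$. The following formula is standard (compare \cite{BF}).

\begin{lemma}\label{lem:curv}
If $\partial S$ is $C^2$, then
\[
c_0\,\delta\Per(S;\xi)=-\int_{\partial S}\kappa\,\xi\cdot\nu\dH,\qquad
\kappa:=c_0\big(\sqrt KH_\phi-\nabla\sqrt K\cdot n_\phi\big).
\]
\end{lemma}

\begin{proof}
Near $\partial S$ let $M=g(x,\nu)I-\nu\otimes g_p(x,\nu)$. Euler's identity gives $M\nu=0$. Since $D\nu$ is symmetric, $\Div M=g_x-\nu\Div(\sqrt Kn_\phi)=g_x+c_0^{-1}\kappa\nu$. The field $Z=M^{\top}\xi$ is orthogonal to $\nu$ and $\partial_\nu\nu=0$, so $\nu\cdot\partial_\nu Z=0$. Thus $\Div Z=M:D\xi+\xi\cdot\Div M$ is the surface divergence of a tangent field on $\partial S$, and its integral vanishes.
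\end{proof}

The diffuse counterpart of $\delta\Per$, and a diffuse pressure $\pi_\eps$, are defined for $u\in H^1(\Omega)$ by
\begin{gather*}
\delta E_\eps(u;\xi)=\int_\Omega \mathbf T:D\xi+f\cdot\xi\dd x,\qquad
\mathbf T=e_\eps(u)I-\eps\nabla u\otimes A_p,\qquad f=\eps A_x+\frac1\eps F_x,\\
\langle\pi_\eps(u),\zeta\rangle=\int_\Omega\Big(\eps\nabla u\cdot A_p+\frac1\eps uF_u\Big)\zeta+\eps uA_p\cdot\nabla\zeta\dd x .
\end{gather*}
Here the derivatives of $A$ and $F$ are evaluated at $(x,\nabla u)$ and $(x,u)$. Note that $|\mathbf T|+|f|\le Ce_\eps(u)$. For fixed $\eps$, all these integrands are bounded by $C(1+u^4+|\nabla u|^2)$. Hence $E_\eps$, $\delta E_\eps(\cdot\,;\xi)$ and $\langle\pi_\eps(\cdot),\zeta\rangle$ are continuous on $H^1(\Omega)\subset L^6(\Omega)$.

For smooth $w$ we have $\nabla e_\eps(w)=f+\eps D^2w\,A_p+\eps^{-1}F_u\nabla w$. Integration by parts then gives $\int\mu[w]\,\xi\cdot\nabla w=-\delta E_\eps(w;\xi)$ and $\int\mu[w]\,w\zeta=\langle\pi_\eps(w),\zeta\rangle$. Therefore
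\begin{equation}\label{ibp}
\int_\Omega\mu[w]\Div(w\xi)\dd x=-\delta E_\eps(w;\xi)+\langle\pi_\eps(w),\Div\xi\rangle .
\end{equation}

\subsection{A compactness lemma}

We say that $(u,j)$ solves the continuity equation with datum $u_0$ if
\begin{equation}\label{cont}
\int_\Omega u_0\,\zeta(0,\cdot)\dd x+\int_0^T\!\!\int_\Omega u\,\partial_t\zeta+j\cdot\nabla\zeta\dd x\dd t=0
\qquad\text{for all }\zeta\in C^1_c([0,T)\times\Omega).
\end{equation}

\begin{lemma}\label{lem:comp}
Let $(u_l,j_l)$ solve \eqref{cont} with data $u_{l,0}\to u_0$ in $L^1(\Omega)$. Suppose that $u_l\ge0$ is bounded in $L^\infty(0,T;L^4)$, that $\int_0^T\!\int_\Omega|j_l|^2/u_l$ is bounded, and that $\{u_l(t)\}_l$ is relatively compact in $L^1(\Omega)$ for a.e.\ $t$. Then, along a subsequence,
\begin{gather*}
u_l(t)\to u(t)\ \text{in }L^1(\Omega)\text{ for a.e. }t,\qquad
u_l\to u\ \text{in }L^r(0,T;L^q)\ \text{for }1\le r<\infty,\ 1\le q<4,\\
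j_l\rightharpoonup j\ \text{in }L^2(0,T;L^{8/5}),\qquad
\int_0^t\!\!\int_\Omega\frac{|j|^2}{u}\le\liminf_{l\to\infty}\int_0^t\!\!\int_\Omega\frac{|j_l|^2}{u_l}\quad\text{for all }t,
\end{gather*}
and $(u,j)$ solves \eqref{cont} with datum $u_0$.
\end{lemma}

\begin{proof}
Write $j_l=\sqrt{u_l}\,m_l$ with $|m_l|^2=|j_l|^2/u_l$. By H\"older's inequality, $\|j_l\|_{L^{8/5}}\le\|u_l\|_{L^4}^{1/2}\|m_l\|$. So we may assume that $m_l\rightharpoonup m$ in $L^2((0,T)\times\Omega)$ and $j_l\rightharpoonup j$ in $L^2(0,T;L^{8/5})$. By \eqref{cont}, for a.e.\ $t$ and all $\zeta\in C^1(\Omega)$,
\[
\int_\Omega u_l(t)\zeta=\int_\Omega u_{l,0}\zeta+\int_0^t\!\!\int_\Omega j_l\cdot\nabla\zeta .
\]
The right side converges. Hence the relatively compact sequence $u_l(t)$ has only one limit point $u(t)$, and converges to it. Interpolation and dominated convergence give convergence in $L^r(0,T;L^q)$, and \eqref{cont} passes to the limit. Finally $\sqrt{u_l}\to\sqrt u$ in $L^2((0,T)\times\Omega)$. So $j=\sqrt u\,m$ and $|j|^2/u\le|m|^2$, and we conclude by weak lower semicontinuity of the $L^2$ norm.
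\end{proof}

\subsection{Main results}

\begin{definition}\label{def:CH}
A pair $(u,j)$ with $0\le u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ and $j\in L^2(0,T;L^{8/5})$ is a \emph{weak solution} of \eqref{CH} with datum $u_0$ if it solves \eqref{cont} and if, for a.e.\ $t\in(0,T)$,
\begin{gather}
\int_\Omega j(t)\cdot\xi\dd x=-\delta E_\eps(u(t);\xi)+\langle\pi_\eps(u(t)),\Div\xi\rangle
\qquad\text{for all }\xi\in C^2(\Omega;\R^d),\label{flux}\\
E_\eps(u(t))+\int_0^t\!\!\int_\Omega\frac{|j|^2}{u}\le E_\eps(u_0).\label{EDI}
\end{gather}
\end{definition}

By \eqref{ibp}, identity \eqref{flux} expresses $j=-u\nabla\mu$. The further integrability of $A$, $F$ and their derivatives listed in \cite{EP} follows from $u\in L^\infty(0,T;H^1)$. The property $\partial_tu\in L^2(0,T;(H^{8/5})')$ follows from \eqref{cont} and the embedding $H^{8/5}\subset W^{1,8/3}$.

\begin{thm}[Existence of weak solutions]\label{thm:ex}
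Assume \textup{(A1)--(A2)}. For every $\eps>0$ and every nonnegative $u_0\in H^1(\Omega)$, equation \eqref{CH} has a weak solution with datum $u_0$.
\end{thm}

Nonnegative data $u_{\eps,0}$ are \emph{well prepared} if, for some set $\Omega_0$ of finite perimeter,
\[
E_0:=\sup_\eps E_\eps(u_{\eps,0})<\infty,\qquad u_{\eps,0}\to\chi_{\Omega_0}\text{ in }L^1(\Omega),\qquad
E_\eps(u_{\eps,0})\to c_0\Per(\Omega_0).
\]
No normalization of the mass is required.

\begin{definition}\label{def:HS}
A family $\{\Omega(t)\}_{t\in[0,T]}$ of sets of finite perimeter and a field $j\in L^2((0,T)\times\Omega;\R^d)$ form a \emph{weak solution of the Hele-Shaw flow} if $(\chi_{\Omega(t)},\chi_{\Omega(t)}j)$ solves \eqref{cont} with datum $\chi_{\Omega_0}$ and if, for a.e.\ $t$,
\begin{gather}
\int_{\Omega(t)}j(t)\cdot\xi\dd x=-c_0\,\delta\Per(\Omega(t);\xi)
\qquad\text{for all }\xi\in C^1(\Omega;\R^d)\text{ with }\Div\xi=0,\label{darcy}\\
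c_0\Per(\Omega(t))+\int_0^t\!\!\int_{\Omega(s)}|j|^2\dd x\dd s\le c_0\Per(\Omega_0).\label{EDI0}
\end{gather}
A smooth pair is a \emph{classical solution} if for every $t$ there is a pressure $p$ such that
\begin{equation}\label{classical}
\begin{aligned}
\Div j&=0,&j&=-\nabla p&&\text{in }\Omega(t),\\
V&=-j\cdot\nu,\qquad&p&=c_0\big(\sqrt KH_\phi-\nabla\sqrt K\cdot n_\phi\big)\quad&&\text{on }\partial\Omega(t),
\end{aligned}
\end{equation}
where $V$ is the outward normal velocity.
\end{definition}

\begin{thm}[Sharp interface limit]\label{thm:sharp}
Assume \textup{(A1)--(A2)}, and let $(u_\eps,j_\eps)$ be weak solutions of \eqref{CH} with well-prepared data. There are a sequence $\eps_l\to0$, sets $\Omega(t)$ of finite perimeter and a field $j\in L^2((0,T)\times\Omega;\R^d)$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u_{\eps_l}\to\chi_{\Omega(t)}$ in $L^r(0,T;L^q(\Omega))$ for all $1\le r<\infty$ and $1\le q<4$.
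\item $j_{\eps_l}\rightharpoonup\chi_{\Omega(t)}j$ in $L^2(0,T;L^{8/5})$, hence also in $L^2(0,T;L^1)$.
\item If
\begin{equation}\label{EC}
\limsup_{l\to\infty}\int_0^TE_{\eps_l}(u_{\eps_l}(t))\dd t\le c_0\int_0^T\Per(\Omega(t))\dd t,
\end{equation}
then $(\{\Omega(t)\},j)$ is a weak solution of the Hele-Shaw flow.
\item Suppose in addition that the sets $\Omega(t)$ are open, have $C^2$ boundary and evolve smoothly, and that $j$ agrees on them with a $C^1$ field. Then $(\{\Omega(t)\},j)$ is a classical solution.
\end{enumerate}
\end{thm}

In (iv) it is enough that the sets are transported by a family of diffeomorphisms of class $C^1$ in $(t,x)$. We do not need the hypothesis of \cite{EP} that they are simply connected.

\begin{remark}[Conventions]
In \cite{EP}, identities \eqref{flux} and \eqref{darcy} are integrated in time against fields $\xi(t,x)$. This is equivalent, as one sees from product test fields and separability.

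Moreover, the right sides of \eqref{flux} and \eqref{darcy}, and the boundary value of $p$, are printed there with the opposite sign. Together with \eqref{cont}, that sign would describe the backward equation, so we use the one dictated by \eqref{CH}. The proof of Theorem~\ref{thm:sharp} is indifferent to this choice: reversing the sign in \eqref{flux} reverses it in the other two places.
\end{remark}

\section{Proof of Theorem~\ref{thm:ex}: Existence of weak solutions}\label{sec:ex}

In this section $\eps$ is fixed, and constants do not depend on the smoothing parameter $\delta\in(0,1)$.

\subsection{The smoothed equation}

The periodic Poisson kernel
\[
\omega_\delta(x)=\sum_{k\in\Z^d}e^{-\delta|k|}e^{2\pi ik\cdot x}
\]
is smooth, even and of integral one. It is positive, being the periodization of the Poisson kernel of the half-space \cite[Ch.~VII, \S2]{SW}. We consider
\begin{equation}\label{reg}
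\partial_t\rho+\Div(\rho v)=0,\qquad v=-\nabla\omega_\delta*\mu[w],\qquad w=\omega_\delta*\rho,\qquad\rho(0)=u_0 .
\end{equation}
The approximate solution will be the pair $(w,J)$, where $J=\omega_\delta*(\rho v)$.

\begin{lemma}\label{lem:ode}
Problem \eqref{reg} has a solution $\rho\ge0$ on $[0,T]$. It satisfies $\partial_tw+\Div J=0$ and, for all $t$,
\begin{gather}
E_\eps(w(t))+\int_0^t\!\!\int_\Omega\frac{|J|^2}{w}\le E_\eps(\omega_\delta*u_0),\label{regE}\\
\Phi(\rho(t))=\Phi(u_0)+\int_0^t\!\!\int_\Omega\mu[w]\,\Delta w .\label{regH}
\end{gather}
\end{lemma}

\begin{proof}
For a displacement $Y\in C(\Omega;\R^d)$ put
\[
w_Y(x)=\int_\Omega\omega_\delta(x-y-Y(y))\,u_0(y)\dd y,\qquad v_Y=-\nabla\omega_\delta*\mu[w_Y].
\]
The map $Y\mapsto w_Y$ is bounded and Lipschitz with values in every $C^m(\Omega)$. The same holds for $Y\mapsto v_Y$, by \eqref{lip}, once the divergence in $\mu$ is moved onto the kernel. So
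\[
\dot Y=v_Y\circ(\mathrm{id}+Y),\qquad Y(0)=0,
\]
is an ordinary differential equation in $C(\Omega;\R^d)$ with globally Lipschitz right side, and it has a global solution. The maps $X_t=\mathrm{id}+Y(t)$ are the flow of the field $v=v_{Y(t)}$, which is continuous in $t$ and smooth in $x$. Hence they are diffeomorphisms. The density $\rho$ defined by $\rho(t,X_t)\det DX_t=u_0$ solves \eqref{reg}, with $w=w_{Y(t)}$.

The function $w$ is $C^1$ in time with values in every $C^m(\Omega)$, and $\partial_tw=-\Div J$. Since $\omega_\delta$ is even,
\[
\frac{\mathrm d}{\mathrm dt}E_\eps(w)=-\int_\Omega\mu[w]\Div J=\int_\Omega\rho v\cdot\nabla\omega_\delta*\mu[w]=-\int_\Omega\rho|v|^2 .
\]
The Cauchy--Schwarz inequality gives $|J|^2\le w\;\omega_\delta*(\rho|v|^2)$, and \eqref{regE} follows.

Next, $\Phi(\rho(t))=\Phi(u_0)-\int u_0\log\det DX_t$ and $\partial_t\log\det DX_t=(\Div v)\circ X_t$. Thus
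\[
\frac{\mathrm d}{\mathrm dt}\Phi(\rho)=-\int_\Omega\rho\Div v=\int_\Omega\rho\,\Delta\omega_\delta*\mu[w]=\int_\Omega\mu[w]\,\Delta w.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:H2}
The functions $w$ are bounded in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$, and $\mu[w]$ is bounded in $L^2((0,T)\times\Omega)$.
\end{lemma}

\begin{proof}
Since $\omega_\delta*u_0\to u_0$ in $H^1$, the right side of \eqref{regE} is bounded. This bounds $w$ in $L^\infty(0,T;H^1)$, and hence $F_u(x,w)$ in $L^\infty(0,T;L^2)$, because $H^1\subset L^6$.

The field $G=A_p(x,\nabla w)$ is Lipschitz in $x$. Taking difference quotients in \eqref{lip} and \eqref{mono}, we find that almost everywhere
\[
|\partial_iG|\le C(|D^2w|+|\nabla w|),\qquad
\partial_iG\cdot\partial_i\nabla w\ge C_0|\partial_i\nabla w|^2-C|\nabla w|\,|\partial_i\nabla w| .
\]
The first inequality gives $\|\mu[w]\|\le C(1+\|D^2w\|)$. Two integrations by parts give $\int\Div G\,\Delta w=\sum_i\int\partial_iG\cdot\partial_i\nabla w$, so the second inequality yields
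\[
\int_\Omega\mu[w]\,\Delta w\le-\eps C_0\|D^2w\|^2+C\|D^2w\|\le C-\frac{\eps C_0}2\|D^2w\|^2 .
\]
Insert this in \eqref{regH}, and use $\Phi(\rho(T))\ge-1/e$ and $\Phi(u_0)<\infty$.
\end{proof}

The next lemma is the reason for choosing the Poisson kernel.

\begin{lemma}\label{lem:comm}
Let $\xi(x)=b\,e^{2\pi in\cdot x}$, with $b\in\R^d$ and $n\in\Z^d$. Then, at every time,
\[
\Big|\int_\Omega J\cdot\xi-\int_\Omega\mu[w]\Div(w\xi)\Big|\le C_\xi\,\delta\,\|\mu[w]\|\,\|w\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Since $\omega_\delta*\xi=e^{-\delta|n|}\xi$, we have
\[
\int_\Omega J\cdot\xi=e^{-\delta|n|}\int_\Omega\rho\,\xi\cdot v=\int_\Omega\mu[w]\Div(w\xi+R),\qquad
R:=e^{-\delta|n|}\omega_\delta*(\rho\xi)-w\xi .
\]
The Fourier coefficients of $R$ are
\[
\widehat R(k+n)=\big(e^{-\delta(|n|+|k+n|-|k|)}-1\big)\,\widehat w(k)\,b .
\]
As $0\le|n|+|k+n|-|k|\le2|n|$, the factor in brackets has modulus at most $2\delta|n|$. By Parseval's identity, $\|\Div R\|\le C_\xi\delta\|w\|_{H^1}$.
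\end{proof}

\subsection{Passage to the limit}

By \eqref{regE}, Lemma~\ref{lem:H2} and Rellich's theorem, Lemma~\ref{lem:comp} applies to $(w,J)$ along a sequence $\delta\to0$. The limit $(u,j)$ solves \eqref{cont} and has the regularity required in Definition~\ref{def:CH}. The inequality $\|\nabla z\|^2\le\|z\|\,\|\Delta z\|$, applied to $z=w-u$, shows that $w\to u$ in $L^2(0,T;H^1)$. Along a subsequence, therefore, $w(t)\to u(t)$ in $H^1$ for a.e.\ $t$. Then \eqref{regE} gives \eqref{EDI}.

For $\xi$ as in Lemma~\ref{lem:comm}, that lemma and \eqref{ibp} give
\[
\int_\Omega J\cdot\xi+\delta E_\eps(w;\xi)-\langle\pi_\eps(w),\Div\xi\rangle\longrightarrow0\quad\text{in }L^2(0,T).
\]
The first term converges weakly in $L^2(0,T)$. The other two converge boundedly for a.e.\ $t$, by continuity on $H^1$. So \eqref{flux} holds for a.e.\ $t$ and a countable family of fields that spans the trigonometric polynomials. These are dense in $C^2(\Omega;\R^d)$, and Theorem~\ref{thm:ex} is proved.\qed

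\section{Proof of Theorem~\ref{thm:sharp}: Sharp interface limit}\label{sec:sharp}

From now on, constants do not depend on $\eps$. We take any sequence $\eps_l\to0$ and write $u_l$, $j_l$, $E_l$, $\pi_l$ for $u_{\eps_l}$, $j_{\eps_l}$, $E_{\eps_l}$, $\pi_{\eps_l}$.

\subsection{Step 1: Compactness}

Let $z_l\in H^1(\Omega)$ satisfy $E_l(z_l)\le E_0$. Then $\int W(z_l)\le C\eps_l$, so $z_l$ is bounded in $L^4$. By Young's inequality,
\[
|\nabla\psi(z_l)|=2\sqrt{W(z_l)}\,|\nabla z_l|\le Ce_{\eps_l}(z_l).
\]
As $|\psi(s)|\le C(1+|s|^3)$, the sequence $\psi(z_l)$ is bounded in $BV$, and each of its subsequences has a further subsequence converging a.e. Since $\psi$ is a homeomorphism of $\R$ and $z_l$ is bounded in $L^4$, the sequence $z_l$ is relatively compact in $L^1$. By Fatou's lemma, any limit is a characteristic function $\chi_S$.

If $z_l\to\chi_S$ in $L^1$, the convergence also holds in $L^3$, so $\psi(z_l)\to c_0\chi_S$ in $L^1$. Hence $S$ has finite perimeter and
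\begin{equation}\label{weakstar}
\nabla\psi(z_l)\overset{*}{\rightharpoonup}c_0D\chi_S\quad\text{as measures.}
\end{equation}

By \eqref{EDI}, this applies to $z_l=u_l(t)$ for a.e.\ $t$, and Lemma~\ref{lem:comp} can be used. We obtain a subsequence and sets $\Omega(t)$ of finite perimeter such that $u_l(t)\to\chi_{\Omega(t)}$ in $L^1$ for a.e.\ $t$. On the remaining null set of times, the choice of $\Omega(t)$ is immaterial. The limit flux $j$ satisfies $\int_0^T\!\int_\Omega|j|^2/\chi_{\Omega(t)}\le E_0$, so it lies in $L^2$ and vanishes outside $\Omega(t)$. This proves (i), (ii) and the continuity equation for the limit.

\subsection{Step 2: Convergence}

The next two statements do not involve time. In both, $z_l\to\chi_S$ in $L^1(\Omega)$ and $E_l(z_l)\le E_0$.

\begin{lemma}[Lower bound]\label{lem:lb}
Let $k\in C(\Omega)$ be positive. Let $a(x,p)$ be convex and positively $2$-homogeneous in $p$ and positive for $p\ne0$, with $a$ and $a_p$ continuous. Then
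\[
c_0\int_{\partial^*S}\sqrt{k(x)a(x,\nu)}\dH\le\liminf_{l\to\infty}\int_\Omega\eps_la(x,\nabla z_l)+\frac1{\eps_l}k(x)W(z_l)\dd x .
\]
\end{lemma}

\begin{proof}
Let $q$ be a continuous vector field with $a(x,q)\le k$. Convexity and Euler's identity give $a(x,p)\ge\lambda\,a_p(x,q)\cdot p-\lambda^2a(x,q)$ for all $\lambda\ge0$. Choosing $p=\nabla z_l$ and $\lambda=\sqrt{W(z_l)}/\eps_l$, we get
\[
\eps_la(x,\nabla z_l)+\frac1{\eps_l}kW(z_l)\ge\frac12a_p(x,q)\cdot\nabla\psi(z_l).
\]
By \eqref{weakstar}, the lower limit in the statement is at least $\frac{c_0}2\int_{\partial^*S}a_p(x,q)\cdot\nu\dH$.

For $q_*=\sqrt{k/a(x,\nu)}\,\nu$ we have $a(x,q_*)=k$ and $\frac12a_p(x,q_*)\cdot\nu=\sqrt{k\,a(x,\nu)}$. By Lusin's theorem, $q_*$ is the $|D\chi_S|$-a.e.\ limit of continuous fields $q_n$. Dividing $q_n$ by $\max\{1,\sqrt{a(x,q_n)/k}\}$, we may assume that $a(x,q_n)\le k$. Dominated convergence finishes the proof.
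\end{proof}

\begin{proposition}[Convergence of first variations]\label{prop:key}
If $E_l(z_l)\to c_0\Per(S)$, then
\[
\delta E_l(z_l;\xi)\to c_0\,\delta\Per(S;\xi)\qquad\text{for every }\xi\in C^1(\Omega;\R^d).
\]
\end{proposition}

\begin{proof}
For small $s>0$, Lemma~\ref{lem:lb} applies to
\[
a^s(x,p)=(1+s\Div\xi)\,A\big(x+s\xi,\,p-sD\xi^{\top}p\big),\qquad k^s(x)=(1+s\Div\xi)\,K(x+s\xi).
\]
We expand both sides of the lower bound in $s$. Since $A$ and $K$ are $C^1$ and $A$ is homogeneous, we have, uniformly in $x$ and $p$,
\begin{align*}
a^s&=A+s\big[A\Div\xi+A_x\cdot\xi-(p\otimes A_p):D\xi\big]+o(s)|p|^2,\\
k^s&=K+s\big[K\Div\xi+\nabla K\cdot\xi\big]+o(s).
\end{align*}
The integral on the right side of the lower bound is therefore $E_l(z_l)+s\,\delta E_l(z_l;\xi)+o(s)$. The remainder is uniform in $l$, because the energies are bounded.

On the left side, $\sqrt{k^sa^s(x,\nu)}=(1+s\Div\xi)\,g(x+s\xi,\nu-sD\xi^\top\nu)$, and $g$ is $C^1$ for $p\neq0$. Expanding in the same way, we arrive at
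\[
c_0\Per(S)+s\,c_0\,\delta\Per(S;\xi)\le\lim_{l\to\infty}E_l(z_l)+s\liminf_{l\to\infty}\delta E_l(z_l;\xi)+o(s).
\]
The terms of order zero cancel. Dividing by $s$ and letting $s\to0$ gives
\[
c_0\,\delta\Per(S;\xi)\le\liminf_{l\to\infty}\delta E_l(z_l;\xi).
\]
The same inequality for $-\xi$ completes the proof.
\end{proof}

We can now prove (iii). Lemma~\ref{lem:lb} with $(a,k)=(A,K)$ gives
\[
c_0\Per(\Omega(t))\le\liminf_{l\to\infty}E_l(u_l(t))\le E_0\qquad\text{for a.e. }t.
\]
Together with \eqref{EDI}, Lemma~\ref{lem:comp} and the well-preparedness of the data, this proves \eqref{EDI0}. It also shows that the negative part of the bounded sequence $E_l(u_l(t))-c_0\Per(\Omega(t))$ tends to zero for a.e.\ $t$. By \eqref{EC}, the sequence itself then tends to zero in $L^1(0,T)$. Along a subsequence,
\begin{equation}\label{ECt}
E_l(u_l(t))\to c_0\Per(\Omega(t))\qquad\text{for a.e. }t .
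\end{equation}

Let $\xi$ be smooth with $\Div\xi=0$. By \eqref{flux} and Proposition~\ref{prop:key}, for a.e.\ $t$,
\begin{equation}\label{final}
\int_\Omega j_l(t)\cdot\xi\dd x=-\delta E_l(u_l(t);\xi)+\langle\pi_l(u_l(t)),\Div\xi\rangle\longrightarrow-c_0\,\delta\Per(\Omega(t);\xi).
\end{equation}
By (ii), the left side also converges weakly in $L^2(0,T)$ to $\int_{\Omega(t)}j\cdot\xi$, and the two limits must coincide. Letting $\xi$ run through a countable set that is $C^1$-dense among divergence-free fields, we obtain \eqref{darcy}. This proves (iii).

\subsection{Smooth limits are classical solutions}

Under the hypotheses of (iv), the continuity equation says that the measure
\[
\chi_{\Omega(t)}\Div j+(V+j\cdot\nu)\,\mathcal H^{d-1}|_{\partial\Omega(t)}
\]
vanishes. This gives $\Div j=0$ and $V=-j\cdot\nu$. Next, by Lemma~\ref{lem:curv},
\[
L_t(\xi):=\int_{\Omega(t)}j\cdot\xi\dd x+c_0\,\delta\Per(\Omega(t);\xi)=\int_{\Omega(t)}j\cdot\xi\dd x-\int_{\partial\Omega(t)}\kappa\,\xi\cdot\nu\dH .
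\]
This is continuous in $t$, so by \eqref{darcy} it vanishes on divergence-free fields for every $t$. Fix $t$. Expanding $L_t$ in Fourier series, we find a distribution $p$ on $\Omega$ with $L_t(\xi)=\langle p,\Div\xi\rangle$, that is,
\[
\nabla p=-\chi_{\Omega(t)}j+\kappa\,\nu\,\mathcal H^{d-1}|_{\partial\Omega(t)} .
\]
Thus $p$ is a $BV$ function with $\nabla p=-j$ in $\Omega(t)$. It is constant on each component of $U=\Omega\setminus\overline{\Omega(t)}$, and its inner trace exceeds its outer trace by $\kappa$ (compare \cite{Me}). If $U$ is connected, we subtract a constant so that $p=0$ in $U$, and \eqref{classical} follows.

If $U$ is disconnected, we must show that the constants agree. Take two balls $B_1,B_2$ with closures in $U$, and functions $\zeta_i\in C_c^\infty(B_i)$ of integral one. Let $\xi=\nabla\Delta^{-1}(\zeta_1-\zeta_2)$. The closed balls stay away from the fluid on a time interval $I$ around $t$. By Lemma~\ref{lem:void} below, the pressure term in \eqref{final} tends to zero a.e.\ in $I$, along a subsequence. So \eqref{final} holds for this $\xi$ as well, and $L_s(\xi)=0$ for a.e.\ $s\in I$. By continuity, $\langle p,\zeta_1-\zeta_2\rangle=L_t(\xi)=0$. Hence $p$ is constant in $U$, and we conclude as before. Theorem~\ref{thm:sharp} is proved.\qed

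\begin{remark}
For $d=2$, simple connectedness of $\Omega(t)$ makes $U$ connected, and the appendix is not needed. For $d=3$ it does not, and the weak formulation alone is then insufficient. Take $A=|p|^2$ and $K=1$. A spherical shell at rest is simply connected. It satisfies Definition~\ref{def:HS}, because a divergence-free field on $\Omega$ has zero flux through each of the two spheres. It does not satisfy \eqref{classical}, because $\kappa$ has opposite signs on them. This is why the last paragraph returns to the diffuse equation.
\end{remark}

\appendix
\section{The pressure vanishes in the empty phase}\label{app}

We use one more classical fact, the Calder\'on--Zygmund inequality \cite[Ch.~II--III]{St}. If $N$ is the Newtonian kernel of $\R^d$ and $h\in C_c^\infty(\R^d)$, then
\[
|\{|D^2(N*h)|>\lambda\}|\le C\lambda^{-1}\|h\|_{L^1}\qquad\text{for all }\lambda>0 .
\]

\begin{lemma}\label{lem:void}
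In the setting of Theorem~\ref{thm:sharp}\textup{(iv)}, let $I$ be a time interval and let $B$ be a small ball with $\overline B\cap\overline{\Omega(t)}=\emptyset$ for $t\in I$. Then, along a subsequence, $\pi_l(u_l(t))\to0$ in $\mathcal D'(B)$ for a.e.\ $t\in I$.
\end{lemma}

\begin{proof}
Write $e_l=e_{\eps_l}(u_l)$. By the Cauchy--Schwarz inequality, $(\int_I\int_B|j_l|)^2\le E_0\int_I\int_Bu_l\to0$. For given $t$, choose a continuous $\eta$ with values in $[\frac12,1]$, equal to $\frac12$ on $B$ and to $1$ on $\partial\Omega(t)$. Lemma~\ref{lem:lb} for $(\eta A,\eta K)$ and \eqref{ECt} give $\int_Be_l\to0$. So, along a subsequence and for a.e.\ $t\in I$,
\[
\int_Bu_l+e_l+|j_l|\dd x\to0 .
\]

Fix such a time, and write $\pi_l$ for $\pi_l(u_l(t))$. Identity \eqref{flux} reads $\nabla\pi_l=\Div\mathbf T_l-h_l$ with $h_l=f_l+j_l$, and $\mathbf T_l,h_l\to0$ in $L^1(B)$. Hence $\pi_l-c_l\to0$ in $\mathcal D'(B)$ for suitable constants $c_l$. We must show that $c_l\to0$. Let $\theta_l$ be a standard mollifier at scale $\eps_l$, let $B'\Subset B$ be a ball, and put $q_l=\theta_l*\pi_l$ on $B'$.

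First we show that $q_l\to0$ in measure. Drop the index $l$, and let a bar denote the average over $B_\eps(x)$. At a point $x$ where $\bar u\le\frac12$, we have on this ball
\[
\bar u=\dist(\bar u,\{0,1\})\le\dist(u,\{0,1\})+|u-\bar u|\le2\sqrt{W(u)}+|u-\bar u| .
\]
Poincar\'e's inequality bounds the average of $|u-\bar u|^2$ by $C\eps\bar e$, and therefore $\overline{u^2}\le C\eps\bar e$. Now use $|uW'(u)|\le C(u^2+W(u))$ and $u|\nabla u|\le u^2/\eps+\eps|\nabla u|^2$ in the definition of $\pi_\eps$. This gives
\[
|q(x)|\le C\big(\bar e+\eps^{-1}\overline{u^2}\big)\le C\bar e .
\]
Both $\bar u$ and $\bar e$ tend to zero in $L^1(B')$, which proves the claim.

Next, identify $B$ with a ball of $\R^d$ and set
\[
r_l=N*\theta_l*\big(\Div\Div(\chi_B\mathbf T_l)-\Div(\chi_Bh_l)\big).
\]
Then $r_l\to0$ in $\mathcal D'(B')$. Also $r_l\to0$ in measure on $B'$, by the Calder\'on--Zygmund inequality and the local integrability of $\nabla N$. For large $l$, the function $q_l-c_l-r_l$ is harmonic in $B'$. It tends to zero in $\mathcal D'(B')$, hence locally uniformly by the mean value property. Since $q_l$ and $r_l$ tend to zero in measure, $c_l\to0$.
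\end{proof}

\end{document}
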